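\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem*{IntroA}{Theorem \ref{odd}}
\newtheorem*{IntroB}{Theorem \ref{two}}
\newtheorem*{IntroC}{Theorem \ref{nonlift}}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\Xcan}{X_{\rm can}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title[Surfaces below the Castelnuovo Line]{Algebraic Surfaces below the Castelnuovo Line\\ in Positive Characteristic}
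\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in odd characteristic $p$ every minimal surface of general type with $K^2<3\chi-10$ lifts to characteristic zero. If $p\geq7$, its canonical model lifts over the Witt ring. In characteristic $2$ we obtain lifting for $K^2<\frac52\chi-5$ and $\chi\geq32$, and we construct non-liftable surfaces with $K^2=3\chi-2$ for all $\chi\geq20$.
\end{abstract}
\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and $W$ its Witt ring. Every smooth projective curve over $k$ lifts over $W$. This fails for surfaces of general type, and one may ask for which values of $K^2$ and $\chi=\chi(\OO_X)$ a lifting is guaranteed.

A minimal surface of general type $X$ satisfies Noether's inequality $K_X^2\geq2p_g-4\geq2\chi-6$. Liedtke \cite{L1} proved this in all characteristics, extended Horikawa's classification \cite{H1} of the surfaces with $K^2=2p_g-4$, and lifted their canonical models over $W$. In \cite{L2} he did the same for $K^2=2p_g-3$. For large $\chi$, these two lines seem to be the only invariants for which lifting was known.

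We pass from these lines to the whole region below the {\em Castelnuovo line} $K^2=3\chi-10$. We say that $X$ {\em lifts to characteristic zero} if its canonical model $\Xcan$ is the special fibre of a flat projective scheme over a finite extension of $W$. By \cite{Ar}, the surface $X$ itself then lifts as an algebraic space after a further finite extension.

\begin{IntroA}
Let $X$ be a minimal surface of general type with $K_X^2<3\chi-10$ in characteristic $p\geq3$. Then $X$ lifts to characteristic zero. If $p\geq7$, then $\Xcan$ lifts over $W$.
\end{IntroA}

These surfaces are double covers of ruled surfaces, and Theorem \ref{structure} divides them into three types. The branch curve need not extend to a given lift of the ruled surface, so both have to be lifted together. We use Bogomolov instability, in the manner of Reider \cite{Rr}, to locate the obstructions on a few negative curves. They vanish if $p\geq7$. For $p=3,5$ we show instead that the moduli space has the expected dimension. That such a bound produces liftings is a classical idea, see for example \cite{De}.
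\medskip

In characteristic $2$, a double cover may be inseparable or non-split. Here we count dimensions on the relative canonical algebra of a fibration of genus $2$.

\begin{IntroB}
In characteristic $2$, every minimal surface of general type with $K^2<\frac52\chi-5$ and $\chi\geq32$ lifts to characteristic zero.
\end{IntroB}

Non-split covers also show that no lifting theorem valid in all characteristics can have slope greater than $3$.

\begin{IntroC}
In characteristic $2$ and for every $\chi\geq20$, there is a minimal surface of general type $X$ with $K_X^2=3\chi-2$ such that neither $X$ nor $\Xcan$ deforms over any local Artin ring in which $2\neq0$.
\end{IntroC}

We do not know whether Theorem \ref{two} extends to the entire region below the Castelnuovo line, whether the slope $3$ is optimal for odd $p$, or whether ramification is needed for $p\leq5$.

\section{Two preliminary results}

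\begin{Lemma}\label{tools}
\begin{enumerate}
\item If $\Lambda=W[[u_1,\dots,u_n]]/(h_1,\dots,h_r)$ is non-zero and $\dim\Lambda/p\leq n-r$, then $\Lambda$ admits a local $W$-homomorphism to a finite extension of $W$.
\item Let $Y\to\Xcan$ be a birational morphism from a normal projective surface. If $Y$ lifts over a complete Noetherian local ring, then so does $\Xcan$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Complete $p,h_1,\dots,h_r$ to a system of parameters $p,h_1,\dots,h_n$. This is a regular sequence, so the quotient by $h_1,\dots,h_n$ is finite and flat over $W$. Normalise one of its components.

(2) Deformations descend along morphisms $\pi$ with $R\pi_*\OO=\OO$, see \cite[Theorem 3.1]{CS}. This applies since $\Xcan$ has rational singularities. The resulting formal lift is algebraisable because its dualising sheaf is ample.
\end{proof}

The next result is standard adjunction theory. We write $K=K_S$. On a fibred surface, $F$ denotes a fibre.

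\begin{Lemma}\label{adj}
Let $P$ be a nef and big $\mathbb Q$-divisor on a smooth projective surface $S$ with $P(P+3K)<0$. Then $S$ is an iterated blow-up of a surface $S_0$, which is $\PP^2$ or a $\PP^1$-bundle, such that
$$P\equiv-\sigma K_0+cF-\sum_{i=1}^{\nu}\mu_iE_i,\qquad 0<\sigma<3,\quad 0\leq\mu_i\leq\sigma,\quad c\geq0.$$
Here $K_0$ is the pull-back of $K_{S_0}$, the $E_i$ are the total exceptional divisors, and $c=0$ for $S_0=\PP^2$.
\end{Lemma}

\begin{proof}
We have $PK<0$. The $K$-negative extremal rays are spanned by curves $\Gamma$ with $-K\Gamma\leq3$, so $P\Gamma/(-K\Gamma)$ attains a minimum $\mu$ on them. By the cone theorem $P+\mu K$ is nef. If the minimum is attained on a $(-1)$-curve, we contract it, push $P$ forward and repeat. The minimum does not decrease. Finally it is attained on a line in $\PP^2$ or on the fibre of a $\PP^1$-bundle, and we call it $\sigma$. It is positive since $P$ is big, and
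\begin{equation}\label{adjoint}
P+\sigma K\equiv cF+\sum(\sigma-\mu_i)E_i.
\end{equation}
Hence $P(P+\sigma K)\geq0$, which gives $\sigma<3$.
\end{proof}

\section{The canonical double cover}

We start from a theorem of Beauville \cite{Be}, proved in every characteristic in \cite[Theorem 1.5]{L2}: {\em if $K_X^2<3p_g-7$, then the canonical map has degree $2$ onto a birationally ruled surface.} As $p_g\geq\chi-1$, it applies below the Castelnuovo line. Until the end of Section \ref{oddsection} we assume $p\neq2$.

\begin{Definition}
A {\em branch datum} is a smooth projective surface $S$ with disjoint reduced curves $R$ and $N$, such that $R+N$ is divisible by $2$ in ${\rm Pic}\,S$ and $N$ is a possibly empty disjoint union of $(-2)$-curves. It has {\em type I} if $S$ is rational and $K^2\geq3$. If $S$ is a blow-up of a $\PP^1$-bundle over a curve $B$ of genus $b$ and $N$ is vertical, it has
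\begin{itemize}
\item[-] {\em type II} if $RF=8$ and $(R-K)^2>15(8-K^2)$,
\item[-] {\em type III} if $R\equiv-3K+2cF$ with $2c+K^2\geq3b+8$, and $K\Gamma\leq0$ for all vertical curves $\Gamma$.
\end{itemize}
\end{Definition}

For related structure results over the complex numbers, see \cite{Re} and \cite{Xi}.

\begin{Theorem}\label{structure}
If $K_X^2<3\chi-10$, then there is a branch datum of type I, II or III such that a double cover of $S$ branched along $R+N$ has a birational morphism onto $\Xcan$.
\end{Theorem}

\begin{proof}
Blow up the $e$ isolated fixed points of the canonical involution and let $S$ be the quotient. The branch curve is $R+N$, where $N$ consists of $e$ disjoint $(-2)$-curves. The divisor $P=K+\frac12R$ has the same pull-back as $K_X$, so it is nef and big. Write $\chi(\OO_S)=1-b$. The double cover formulae read $K_X^2=2P^2$ and $\chi=2-2b+\frac12P(P-K)-\frac e4$. Therefore
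\begin{equation}\label{basic}
P(P+3K)=2(K_X^2-3\chi)+12-12b-\tfrac32e\leq-10-12b-\tfrac32e.
\end{equation}

Let $E$ be a $(-1)$-curve with $PE=0$. Then $RE=2$, so $NE$ is even. Since $E\cup N$ is negative definite, $NE=0$. We contract such curves until none is left, and keep our notation. This gives a branch datum for which (\ref{basic}) still holds. Only curves orthogonal to $P$ were contracted, so the double cover still maps onto $\Xcan$.

Now apply Lemma \ref{adj}. The $\mu_i$ are positive and lie in $\frac12\mathbb Z$, and they are integers if $e=0$. Inequality (\ref{basic}) becomes
\begin{equation}\label{main}
\sum\mu_i(3-\mu_i)+\tfrac32e+10+12b\leq\sigma(3-\sigma)K_0^2+(6-4\sigma)c.
\end{equation}

Suppose $c=0$ or $\sigma\geq\frac32$. Then $K_0^2\in\{8,9\}$ and the right hand side is at most $\frac94K_0^2$. Assume $K^2\leq2$, that is, $\nu\geq K_0^2-2$. The left hand side is at least $2K_0^2+6$ if $e=0$, and at least $\frac54K_0^2+9$ if $e>0$. This forces $S_0=\PP^2$, $\sigma=\frac32$ and $\mu_i=\frac12$ for all $i$. Then $2P+K\equiv6\ell$ for a line $\ell$, whence $N\ell=0$ and $(R+N)\ell=15$. But $R+N$ is even. So $K^2\geq3$ and we have type I.

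Suppose $c>0$ and $\sigma<\frac32$. The components of $N$ are orthogonal to $P+\sigma K$, hence vertical by (\ref{adjoint}). Thus $RF=4\sigma+4$ is even and $\sigma\in\{\frac12,1\}$. If $\mu_i=\frac12$, then $RE_i=3$ and $NE_i$ is odd. As $2e=-N^2=\sum(NE_i)^2$, there are at most $2e$ such indices. Hence $\sum\mu_i(3-\mu_i)+\frac32e\geq2\nu$. Recall that $K^2=8-8b-\nu$.

If $\sigma=1$, then (\ref{main}) gives $c\geq5+6b-K^2$. Hence
$$(R-K)^2=25K_0^2+40c-\sum(3+2\mu_i)^2\geq25K^2+40c\geq200-15K^2,$$
and we have type II. If $\sigma=\frac12$, then $2P\equiv-K+2cF$ and (\ref{main}) gives $2c\geq\nu+11b$. This is type III.
\end{proof}

\section{Obstructions to deforming the branch curve}

In this section $(S,R,N)$ is any branch datum of type I, II or III, and $k$ is uncountable. For a reduced curve $G$ we set $\cN_G=\OO_G(G)$, so that $H^1(\cN_G)$ is dual to $H^0(\OO_G(K))$. We study the natural map
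$$\delta:H^1(T_S)\to H^1(\cN_{R+N}).$$
Its cokernel is dual to the space of those $\rho\in H^0(\OO_{R+N}(K))$ for which $\frac{dg}{g}\otimes\rho$ is the polar part of a global section $\eta$ of $\Omega_S^1(K+R+N)$. Here $g$ is a local equation of $R+N$. We call such a $\rho$ an {\em obstruction}.

\begin{Lemma}\label{log}
Let $G$ be a reduced curve with $GF\leq2$ for some $\PP^1$-fibration on $S$. Then $H^2(T_S)=0$, and $H^1(T_S)\to\bigoplus H^1(\cN_\Gamma)$ is surjective, where $\Gamma$ runs through the components of $G$. An obstruction that vanishes outside $G$ is zero.
\end{Lemma}

\begin{proof}
Since $p\neq2$, a general fibre meets $G$ transversally. On it, $\Omega_S^1(\log G)(K)$ is an extension of $\OO(GF-4)$ by $\OO(-2)$ and has no sections. All claims follow by Serre duality.
\end{proof}

\begin{Proposition}\label{typeI}
For type I, the map $\delta$ is surjective.
\end{Proposition}

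\begin{proof}
An obstruction vanishes outside the union $G$ of the components $\Gamma$ of $R+N$ with $K\Gamma\geq0$. This settles $S=\PP^2$. Otherwise, choose a $\PP^1$-fibration. By Riemann--Roch, $h^0(-K-F)\geq K^2-2>0$. Every horizontal component of $G$ is negative on $-K-F$, hence a fixed component. Thus $GF\leq2$ and Lemma \ref{log} applies.
\end{proof}

We turn to types II and III and set $D=R-K$. Then $DF$ equals $10$ and $8$, respectively. Also $D^2>0$, since $D^2=16(K^2+2c)$ for type III. We will often use that a class orthogonal to $F$ has non-positive square.

\begin{Lemma}\label{num}
Let $G$ be a divisor with $(D-G)G\leq0$ and put $m=GF$.
\begin{enumerate}
\item For type II and $2\leq m\leq4$ we have $(K+G)G<-2m$.
\item For type III and $m=3$ we have $KG\geq-K^2+7b+26$ and $(K+G)G\leq-54$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) From $(mD-10G)^2\leq0$ we get $m^2D^2+20(5-m)G^2\leq0$. If $(K+G)G\geq-2m$, then $(mK+2G)^2\leq0$ gives $m^2(K^2-8)\leq4(m-1)G^2$. Together these yield $D^2\leq\frac{5(5-m)}{m-1}(8-K^2)\leq15(8-K^2)$, a contradiction.

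(2) The hypothesis says $G^2+4KG\geq6c$. The class $3K+2G$ is orthogonal to $F$ and odd on every $E_i$. So its square is at most $-\nu=K^2+8b-8$, that is, $G^2+3KG\leq-2K^2+2b-2$. Subtracting gives the first claim. The second follows from $(K+G)G=(G^2+3KG)-2KG$.
\end{proof}

\begin{Lemma}\label{bog}
There is a divisor $C\geq0$ with $2CF<DF$ all of whose components satisfy
\begin{equation}\label{comp}
\Gamma^2<0\quad\text{and}\quad(K+C)\Gamma\geq R\Gamma,
\end{equation}
and with the following property. Let $A$ be the sum of the common components of $C$ and $R$, and let $C'=C-A$. Then there is an exact sequence
$$0\to H^0(\OO_A(K-R+A))\to H^0(\OO_R(K))\stackrel{\kappa}{\to}H^0(S,K+C'),$$
where $\kappa(\rho)$, viewed as a section of $K+C$, extends the product of $\rho$ with the equation of $C$. If $\kappa=0$, then $C=A$.
\end{Lemma}

\begin{proof}
We say that $C\geq0$ {\em kills} $\phi\in H^1(-D)$ if $\phi$ maps to zero in $H^1(C-D)$. Then $\phi$ comes from a section of $\OO_C(C-D)$. If this section vanishes on a component $\Gamma$, then $C-\Gamma$ kills $\phi$ as well. So a minimal divisor killing a given set of classes has $(C-D)\Gamma\geq0$ for all its components.

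A class $\phi\neq0$ defines an extension of $\OO(D)$ by $\OO$ with $c_1^2>4c_2$. On a ruled surface, Bogomolov's theorem holds in every characteristic \cite[Theorem 7]{SB}: such a bundle contains an invertible sheaf $\OO(M)$ with $2M-c_1$ big. As $MF>0$, this sheaf maps non-trivially to $\OO(D)$. Hence $D-M$ is effective and kills $\phi$. Choose a minimal $C_\phi\leq D-M$ killing $\phi$. Then $D-2C_\phi$ is big, so $2C_\phi F<DF$. A component with $\Gamma^2\geq0$ would give $0<(D-2C_\phi)\Gamma\leq-C_\phi\Gamma\leq0$. So all components are negative, and only countably many $C_\phi$ occur.

As $k$ is uncountable, one of them kills the whole subspace $H^0(\OO_R(K))\subseteq H^1(-D)$. Let $C$ be a minimal subdivisor that does so. Then the product of any $\rho$ with the equation of $C$ extends to $S$. The extension is unique because $(C-D)F<0$, and it vanishes on $A$. It is zero precisely if $\rho$ vanishes on $R-A$. If this holds for all $\rho$, then $A$ kills them all, and $C=A$.
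\end{proof}

Since $R-A$ and $C$ have no common component, (\ref{comp}) implies
\begin{equation}\label{nef}
(K+C')\Gamma\geq(R-A)\Gamma\geq0\quad\text{for all components $\Gamma$ of $C$.}
\end{equation}

\begin{Proposition}\label{shape}
If $\kappa=0$, then $AF\leq2$. If $\kappa\neq0$, then we have type III, the vertical components of $C$ are $(-2)$-curves, and the horizontal part $C_h$ of $C$ is of one of the following forms:
\begin{itemize}
\item[(a)] $C_hF=2$ and no component of $C_h$ lies in $R$,
\item[(b)] $C_h=2\Delta+\Delta'$ with sections $\Delta\subset R$ and $\Delta'\not\subset R$.
\end{itemize}
\end{Proposition}

\begin{proof}
If $\kappa=0$, let $G$ be the union of the non-vertical connected components of $C=A$. Then $(D-G)G=(D-C)G\leq0$. As $G$ is reduced with at most $GF$ connected components, $(K+G)G\geq-2GF$. By Lemma \ref{num}, $GF\leq2$.

Let $\kappa\neq0$, so that $C'F\geq2$. Let $G$ be the sum of $C'$ and of those connected components $A_j$ of $A$ with $A_jC'>0$. From (\ref{nef}) and $(K+A_j)A_j\geq-2$ we get $(K+G)G\geq0$. Moreover $(C-G)G=(C-G)C'\leq0$, whence $(D-G)G\leq(D-C)G\leq0$. So Lemma \ref{num} excludes type II.

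For type III, a vertical component of $C$ has $C\Gamma\geq D\Gamma=-4K\Gamma\geq0$. Thus $C$ is non-negative on all vertical curves, so $C\Gamma\leq CF\leq3$ and $K\Gamma=0$. If $CF=2$, we have (a).

Let $CF=3$, so that $(K+C)C\leq-54$. We have $(K+C)\Gamma\geq0$ for vertical components and $(K+C)\Gamma\geq-2$ for components of multiplicity one. Hence a multiple horizontal component $\Delta$ has $R\Delta\leq(K+C)\Delta<0$. Thus $\Delta\subset R$ and $C_h=2\Delta+\Delta'$. Since $C'F\geq2$, we have (b) or $\Delta'=\Delta$.

Suppose $\Delta'=\Delta$. Lemma \ref{num} and $-K^2\geq8b-8$ give $K\Delta\geq5b+6$, so $(K+2\Delta)\Delta=4b-4-K\Delta<0$. By (\ref{nef}), $\Delta$ meets a vertical component $\Gamma$ of $C'$. Since $R\Gamma=0$ and $\Delta\subset R$, we get $\Gamma\subset R$. So $\Gamma$ has multiplicity at least $2$ in $C$, and $C\Gamma\geq0$ forces it to meet another $(-2)$-curve in its fibre. Thus this fibre is not a chain $(-1,-1)$ or $(-2,-1,-2)$. By Zariski's lemma it contains no such chain, so its $(-1)$-curves are ends of the dual graph. Hence its $(-2)$-curves form a connected set. Being orthogonal to $R$, they all lie in $R$. But a $(-1)$-curve $E$ in this fibre has $RE=3$, so $NE$ is odd and one of the $(-2)$-curves lies in $N$. This is a contradiction.
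\end{proof}

\begin{Proposition}\label{seven}
For types II and III, the map $\delta$ is surjective if $\kappa=0$ or $p\geq7$.
\end{Proposition}

\begin{proof}
In all cases $(A+N)F\leq2$. By Lemma \ref{log}, it suffices to show in cases (a) and (b) that an obstruction $\rho$ has $\kappa(\rho|_R)=0$.

Choose a coordinate $u$ on the generic fibre with $\infty\notin R\cup C$, and with $\Delta=\{u=0\}$ in case (b). Let $g,w\in k(B)[u]$ be the monic equations of $R$ and $C$. We trivialise $K$ by $du\wedge dt$ for some $t\in k(B)$. Then $\kappa(\rho|_R)=l/w$, where $l=a$ in case (a) and $l=au$ in case (b), with $a\in k(B)$. The $du$-component of $\eta$ is $h/g$, and $\deg h\leq2$ by regularity at infinity. Modulo $g$ we have $h\equiv\rho g'$ and $w\rho\equiv l$. So $g$ divides $wh-lg'$.

In case (a) we get $wh=ag'$, and the coefficient of $u^5$ gives $6a=0$. In case (b) we get $wh=a(ug'-6g)$, and the coefficient of $u$ gives $5ag'(0)=0$. Here $g'(0)\neq0$ since $R$ is reduced. In both cases $a=0$.
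\end{proof}

For $p=3,5$ we have the following substitute.

\begin{Proposition}\label{bound}
For type III, the curve $G=C_{\rm red}\cup N$ satisfies $GF\leq2$, its components $\Gamma$ are negative, and
$h^1(\cN_{R+N})\leq\sum_{\Gamma\subset G}h^1(\cN_\Gamma)$.
\end{Proposition}

\begin{proof}
Only the inequality remains to be shown. The kernel of $\kappa$ embeds into $\bigoplus_{\Gamma\subset A}H^0(\OO_\Gamma(K))$. So we may assume $\kappa\neq0$, and it suffices to bound $h^0(K+C')$ by the contribution of the horizontal components of $C$ not contained in $R$. Riemann--Roch gives $h^1(\cN_\Gamma)=\frac12(K\Gamma-\Gamma^2)$, which is $K\Gamma+1-b$ for a section.

The direct image of $\OO(K+C')$ on $B$ is invertible, say of degree $l$. Then $h^0(K+C')\leq l+1$, and $K+C'-lF$ is numerically an effective vertical divisor. Intersecting with $K$ gives
$$2l\leq-K^2-KC'.$$

In case (a) put $y=KC=KC'$. From $(D-C)C\leq0$ and $(K+C)^2\leq0$ we get $2y\geq4c+K^2\geq-K^2+6b+16$. Hence $l\leq\frac y2-3b-8$. The horizontal components contribute at least $\frac y2$ if $C_h$ is reduced, and $\frac y2+1-b$ otherwise.

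In case (b) put $y=K\Delta$ and $y'=K\Delta'$. Lemma \ref{num} gives $2y+y'\geq-K^2+7b+26$, so $2l\leq y-7b-26$. By (\ref{comp}) we have $(K+C)(C-2\Delta)\geq R\Delta'=2c-3y'$. Therefore
$$0\geq(K+C-\Delta)^2=K^2+y+y'+2b-2+(K+C)(C-2\Delta)\geq y-2y'+5b+6.$$
Thus $l+1\leq y'-6b-15<h^1(\cN_{\Delta'})$.
\end{proof}

\section{Lifting in odd characteristic}\label{oddsection}

\begin{Theorem}\label{odd}
Let $X$ be a minimal surface of general type with $K_X^2<3\chi-10$ in characteristic $p\geq3$. Then $X$ lifts to characteristic zero. If $p\geq7$, then $\Xcan$ lifts over $W$.
\end{Theorem}

\begin{proof}
It suffices to lift the pair $(S,R+N)$ of Theorem \ref{structure}. Indeed, as $H^2(\OO_S)=0$ and $2$ is invertible, the square root of $\OO(R+N)$ then lifts to a square root. So the double cover lifts, and Lemma \ref{tools}(2) applies.

Embed $S$ with $H^1(\OO_S(1))=0$, and let $\cD$ be a small neighbourhood of $[S]$ in the Hilbert scheme over $W$. Since $H^2(\OO_S)=H^2(T_S)=0$, the scheme $\cD$ is smooth over $W$ and its Kodaira--Spencer maps are surjective. Let $\cH\to\cD$ be the relative Hilbert scheme of curves. Its complete local ring at $[R+N]$ arises from that of $\cD$ by adjoining $h^0(\cN_{R+N})$ variables and imposing $h^1(\cN_{R+N})$ equations \cite[Section I.2]{Ko}. Put $n=\dim\cD_k+\chi(\cN_{R+N})$.

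Surjectivity of $\delta$ may be checked after extending $k$. If it holds, the tangent space of $\cH_k$ has dimension $n$. Then $\cH$ is smooth over $W$ at our point, and the pair lifts over $W$. By Propositions \ref{typeI}, \ref{shape} and \ref{seven}, only type III with $p\leq5$ remains.

By Lemma \ref{tools}(1) we have to show $\dim Z\leq n$ for every component $Z$ of $\cH_k$ through our point. Consider the generic member $(S',R'+N')$ of $Z$ over an uncountable algebraically closed field. It is again a branch datum of type III: the fibration deforms with $S$, the disjoint curves $R$ and $N$ deform separately, and reducedness, evenness and the nefness of $-K+jF$ for $j\gg0$ pass to generisations.

Let $G\subset S'$ be as in Proposition \ref{bound}. Its components define a point on a fibre power of $\cH_k$ over $\cD_k$. By Lemma \ref{log} and $h^0(\cN_\Gamma)=0$, the tangent space there has dimension $\dim\cD_k-\sum h^1(\cN_\Gamma)$. So the image of $Z$ in $\cD_k$ has codimension at least $\sum h^1(\cN_\Gamma)\geq h^1(\cN_{R'+N'})$. The generic fibre of $Z$ over its image has dimension at most $h^0(\cN_{R'+N'})$. Hence $\dim Z\leq n$.
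\end{proof}

\section{Fibrations of genus $2$}

In this section the characteristic is arbitrary. The general fibre of a fibration may be singular, and genus means arithmetic genus.

\begin{Proposition}\label{pencil}
If $2K_X^2\leq5\chi-11$ and $\chi\geq32$, then $X$ has a fibration $\varphi:X\to B$ of genus $2$.
\end{Proposition}

\begin{proof}
We have $p_g\geq31$ and $2K_X^2\leq5p_g-6$, so the canonical map has degree $2$. Let $S$ be a resolution of its image and $M$ the hyperplane class. Then $4p_g-8\leq4M^2\leq5p_g-6$. On a general hyperplane section, which is integral, $M$ has at least $p_g-1$ independent sections. By Clifford's theorem \cite[Theorem A]{EKS} it is non-special there. So $p_g-1\leq\frac12M(M-K)$, whence $4MK\leq2-3p_g$.

Thus Lemma \ref{adj} applies to $M$, and $M(M+\sigma K)\geq0$ gives $\sigma<\frac53$. If $S_0=\PP^2$, then $3\sigma\leq4$ and $p_g\leq15$, which is false. So $MF=2\sigma\in\{1,2,3\}$. From
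$$M(M+2\sigma K)=-\sigma^2K_0^2+\sum\mu_i(2\sigma-\mu_i)\geq-8\sigma^2$$
we get $p_g\leq30$ if $\sigma=1$ and $p_g\leq18$ if $\sigma=\frac32$. Hence $MF=1$.

Pull $K_X$, $M$ and $F$ back to a blow-up of $X$ that maps to $S$, and put $j=K_XF$. There $MF=2$, $M^2\geq2p_g-4$ and $K_XM\leq K_X^2$. So $(2K_X-jM)^2\leq0$ yields $j^2(2p_g-4)\leq4(j-1)K_X^2$, whence $j\leq3$. As $K_X^2>9$, the index theorem shows that the image of $F$ in $X$ has square zero. So the fibration descends to $X$. By parity, $j=2$ and the Stein factorisation is trivial.
\end{proof}

Let $\cE$ be a bundle of rank $2$ and degree $\lambda$ on a curve $B$ of genus $b$. Let $\tau\geq0$ be a divisor of degree $s$ and $q\subset\Sym^2\cE|_\tau$ a line subbundle. We write $t$ for a local equation of $\tau$, and also $q$ for a local lift of a generator. Adjoining $y=q/t$ to $\Sym\cE$ gives a graded algebra $\cA$, locally equal to $\OO_B[x_0,x_1,y]/(ty-q)$. The points $x_0=x_1=0$ of $\Proj\cA$ lie over $\tau$, and we call them {\em vertices}. Put
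$$\cM=(\det\cE)(\tau),\qquad U=\cA_3\otimes\cM^{-1},\qquad V=\cA_6\otimes\cM^{-2}.$$
The bundles $U$ and $V$ have ranks $4$ and $7$.

\begin{Definition}
An {\em equation} over $(B,\cE,\tau,q)$ is a $U$-torsor $\xi$ together with a pair $(f,g)\in U\oplus V$ for each local section of $\xi$. We require that translation by $h\in U$ changes this pair into $(f+2h,\,g+fh+h^2)$, and that $g$ does not vanish at the vertices.
\end{Definition}

An equation defines a graded algebra $\cR$ with $\cR_3/\cA_3=\cM$, locally equal to $\cA[z]/(z^2+fz+g)$. On $Y=\Proj\cR$ the sheaf $\OO(1)$ is invertible. The relative canonical module of $\cA$ is generated by $dx_0\wedge dx_1/t$, so that of $\cR$ is
\begin{equation}\label{omega}
\cR(1)\otimes\cM\otimes(\cR_3/\cA_3)^{-1}.
\end{equation}
Thus $\omega_{Y/B}=\OO(1)$, and Riemann--Roch gives
\begin{equation}\label{inv}
\chi(\OO_Y)=\lambda+b-1,\qquad K_Y^2=2\lambda+s+8(b-1).
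\end{equation}

Over the complex numbers the following is well known, see \cite{H2} and \cite{CP}. We include a proof that works in characteristic $2$.

\begin{Proposition}\label{algebra}
Let $\varphi:X\to B$ be a fibration of genus $2$ on a minimal surface of general type. Then $\cR=\bigoplus\varphi_*\omega_{X/B}^n$ is given by an equation.
\end{Proposition}

\begin{proof}
By parity no fibre $F$ is multiple, so $h^0(\OO_F)=1$ and $h^0(\omega_F)=2$. We claim that $h^0(\omega_G)\leq1$ for all vertical $G>0$ with $K_XG\leq1$. For a minimal counterexample, no component lies in the base locus of $\omega_G$. The degree of $\omega_G$ is even and at most $1$, so $\omega_G\cong\OO_G$. In any decomposition $G=G_1+G_2$ one part, say $G_1$, has $K_XG_1=0$, and then $G_1G_2=-G_1^2>0$. So $h^0(\OO_G)=1$, a contradiction. It follows that no component $\Gamma$ of $F$ with $K_X\Gamma>0$ lies in the base locus of $\omega_F$.

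Now let $F$ be a fibre of the relative canonical model $\Proj\cR$. A general $x_0\in H^0(\omega_F)$ cuts out a scheme $Z$ of length $2$. Hence negative powers of $\omega_F$ have no sections, and $\cR$ commutes with base change. The quotient $T$ of the canonical ring of $F$ by $x_0$ has Hilbert function $1,1,1,2,2,\dots$. After trivialising $\omega_F|_Z$, each $T_n$ is a subspace of $\OO_Z$. The line $T_2$ is the kernel of the trace $H^0(\omega_Z)\to k$, so it is not an ideal. It is therefore spanned by a unit $y$. If $x_1$ spans $T_1$, then $x_1T_3$ is a non-zero ideal and is not contained in $ky^2$. So $T/y$ has a basis $1,x_1,z,x_1z$ with $z$ of degree $3$.

Thus, locally on $B$, these four elements form a basis of $\cR$ over $\OO_B[x_0,y]$. Expressing $x_1^2$ and $z^2$ in this basis gives relations $ty=q$ and $z^2+fz+g=0$. We have $t\neq0$, as $x_1/x_0$ is transcendental over $k(B)$. At a zero of $t$, the element $x_1$ is nilpotent on $Z$, so $z$ is a unit and $g$ does not vanish at the vertex. Finally, (\ref{omega}) shows $\cR_3/\cA_3\cong\cM$.
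\end{proof}

\section{Lifting in characteristic $2$}

Let $p=2$ and fix $b,\lambda,s$. The quadruples $(B,\cE,\tau,q)$ form an algebraic stack $\cQ$, smooth over $W$ of relative dimension $7(b-1)+3s$. Let $\cH\to\cQ$ be the stack of equations for which the surface $Y$ is normal. All dimensions below are dimensions of stacks.

\begin{Proposition}\label{count}
If $\theta:=\lambda-2s\geq11b$, then $\dim\cH_k\leq\dim\cQ_k+\chi(V)$.
\end{Proposition}

\begin{proof}
{\em Step 1: a stratification.} Choose a line subbundle $\cL\subset\cE$ of maximal degree and put $d=2\deg\cL-\lambda$. By Riemann--Roch, $d\geq-2b$. Let $x,w$ be a local basis of $\cE$ with $x\in\cL$, and filter $\cA_n$ by the order of vanishing along $x=0$ on the generic fibre. Comparing the graded pieces of $\cA_2$ and $\Sym^2\cE$ gives a decomposition $\tau=\tau_0+\tau_1+\tau_2$, with degrees $s_i$ and local equations $t_i$, such that $\cA_2$ has a local basis
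$$y_2=x^2/t_2,\qquad y_1=(wx+\alpha'y_2)/t_1,\qquad y_0=(w^2+\alpha y_1+\alpha''y_2)/t_0.$$
The lattice $\cA_2$, and hence $q$, is determined by $\alpha,\alpha''$ modulo $t_0$ and $\alpha'$ modulo $t_1$. The pairs $(B,\cL\subset\cE)$ form a stack of dimension $7(b-1)-(d+b-1)$. So the stratum of $\cQ_k$ with given $d,s_0,s_1,s_2$ has codimension at least
$$\gamma=d+b-1+s_1+2s_2.$$
We will bound the dimension of $\cH_k$ over each stratum.

{\em Step 2: the graded pieces.} Denote the filtrations by $U_{\geq i}$, $V_{\geq i}$, the graded pieces by $U_i$, $V_i$, and their degrees by $u_i$, $v_i$. We have $\cA_3=\cA_1\cA_2$ and $\cA_6=\cA_2^3$. So up to the twist by $\cM$, the sheaves $U_0,U_1,V_0,V_1$ are generated by
$$w^3/t_0,\qquad w^2x/{\rm lcm}(t_0,t_1),\qquad w^6/t_0^3,\qquad w^5x/(t_0^2t_1).$$
They do not depend on $\alpha,\alpha',\alpha''$, and
\begin{align*}
2u_0&=\theta-3d+2s_0,&2u_1&\geq\theta-d+2\max(s_0,s_1),&2u_i&\geq\theta+(2i-3)d,\\
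v_0&=\theta-3d+3s_0,&v_1&=\theta-2d+2s_0+s_1,&v_i&\geq\theta+(i-3)d.
\end{align*}
In particular $u_2,u_3,v_3,\dots,v_6\geq2b$, and $v_2\geq2u_1$. In each case below we will check $u_1\geq2b$. Then only $U_0,V_0,V_1$ can have non-zero $H^1$.

Let $f_0\in H^0(U_0)$ be the image of the global section $f$, and write
$$g\equiv g_0\,w^6/t_0^3+g_1\,w^5x/(t_0^3t_1)\pmod{x^2}.$$
As $p=2$, this decomposition does not depend on $w$, and $g_1$ is a local section of $V_1'=V_1(\tau_0)$. Put $v=\deg V_1'=v_1+s_0$. Along $\tau_0$, the coefficient $g_0$ is a unit because $g$ does not vanish at the vertices. Expanding $y_0^3$ and $y_0^2y_1$ we find
\begin{equation}\label{alpha}
g_1\equiv\alpha g_0\pmod{t_0}.
\end{equation}

{\em Step 3: the case $f_0\neq0$.} Here $u_0\geq0$, which gives $u_1,v_1\geq\theta/3\geq2b$. Since $U_0$ and $V_0=U_0^{\otimes2}(\tau_0)$ are effective, $h^1(U)+h^1(V)\leq2b$. Choosing $f$, $\xi$ and $g$ in turn, we see that the equations over a fixed quadruple have dimension at most
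$$h^0(U)-\chi(U)+h^0(V)=\chi(V)+h^1(U)+h^1(V).$$
If $d>b$, then $\gamma\geq2b$ and we are done. If $d\leq b$, then $u_0,v_0\geq2b$, so $h^1(U)=h^1(V)=0$ and we are done again.

{\em Step 4: reduction of the case $f_0=0$.} Let $f_1\in H^0(U_1)$ be the image of $f$, and $\xi_0$ the $U_0$-torsor induced by $\xi$. Translation by $h\in U$ changes $(g_0,g_1)$ only through its image $h_0\in U_0$: it adds $h_0^2$ to $g_0/t_0$, and the product $f_1h_0\in V_1$ to $g_1$. We may therefore choose
$$(B,\cL\subset\cE),\quad(\tau_i),\quad f_1,\quad(\xi_0,g_0),\quad g_1$$
before choosing $q$. We count $s$ parameters for $(\tau_i)$ and $\chi(U_1)$ for $f_1$. Let $m_0$ and $m_1$ be the contributions of the last two choices.

By (\ref{alpha}), these data determine $\alpha$, which leaves $s_0+s_1$ parameters for $q$. The lifts of $f_1$ to $f$, of $\xi_0$ to $\xi$, and of $(g_0,g_1)$ to $g$ contribute at most $\chi(U_{\geq2})$, $-\chi(U_{\geq1})$ and $\chi(V_{\geq2})$. Adding up, the dimension exceeds $\dim\cQ_k+\chi(V)$ by at most
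$$\varepsilon=-\gamma+\bigl(m_0-\chi(V_0)\bigr)+\bigl(m_1-\chi(V_1')\bigr).$$

{\em Step 5: the case where $g_0/t_0$ is not a square in $k(B)$.} Its differential is then a non-zero global section of $U_0^{\otimes2}\otimes\omega_B(2\tau_0)$. Hence $3d\leq\theta+4s_0+2b-2$, which implies $u_1\geq d+u_0\geq3b$ and $v\geq2b$. In particular $m_1\leq h^0(V_1')=\chi(V_1')$. The pair $(\xi_0,g_0)$ is a non-torsion section of the cokernel of the squaring map $U_0\to{\rm Fr}_*V_0$. This cokernel has rank $1$, so its $h^1$ is at most $b$. Thus $m_0\leq\chi(V_0)-\chi(U_0)+b$ and $\varepsilon\leq b-d-u_0\leq0$.

{\em Step 6: the case $g_0/t_0=h_0^2$.} Then $\tau_0$ is even and $h_0$ has polar divisor $\tau_0/2$. The pair $(\xi_0,g_0)$ is determined by the polar part of $h_0$. This gives $s_0/2$ parameters, while the evenness of $\tau_0$ costs $s_0/2$. So we may take $m_0=0$.

Translating by $h_0$ turns $g_1$ into a global section of $V_1'$. This section is non-zero, for otherwise the generic fibre of $Y$ would not be regular at $x=z=0$. Hence $v\geq0$, which gives $u_1\geq\theta/4\geq2b$. Now $V_1'$ is a twist of $(\cE/\cL)^{\otimes3}\otimes\cL^{-1}$ by the $\tau_i$, so choosing $\cL$ amounts to choosing $V_1'$. Line bundles of degree $v$ form a stack of dimension $b-1$, and those with a non-zero section form one of dimension $v$. So we may take $m_1=v-b+1=\chi(V_1')$. We obtain
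$$\varepsilon=-(d+s_1+2s_2+v_0)=-v-2s_2\leq0.\qedhere$$
\end{proof}

\begin{Theorem}\label{two}
In characteristic $2$, every minimal surface of general type with $K^2<\frac52\chi-5$ and $\chi\geq32$ lifts to characteristic zero.
\end{Theorem}

\begin{proof}
By Propositions \ref{pencil} and \ref{algebra}, the surface defines a point of $\cH_k$, and $\theta\geq11b$ by (\ref{inv}). By Lemma \ref{tools}(2) it suffices to lift this point.

Over a small smooth chart of $\cQ$, choose a relative effective divisor $G$ on the curve with $H^1(U(G))=H^1(V(2G))=0$. The trivialisations of the $U(G)$-torsor induced by $\xi$ form an affine space under $H^0(U(G))$. An equation with such a trivialisation is a triple
$$(h,f,g)\in H^0(U(G)/U)\oplus H^0(U(G))\oplus H^0(V(2G))$$
with $f+2h\in U$ and $g+fh+h^2\in V$ along $G$, subject to open conditions. These are $4\deg G+14\deg G$ equations. Since $h^0(V(2G))=\chi(V)+14\deg G$, we obtain a smooth chart of $\cH$, of relative dimension $h^0(U(G))$, for which the number of variables over $W$ minus the number of equations is $\dim\cQ_k+\chi(V)+h^0(U(G))$. By Proposition \ref{count}, Lemma \ref{tools}(1) applies.
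\end{proof}

\section{Non-liftable surfaces}

Our examples are non-split inseparable double covers, that is, $\alpha_{\cL}$-torsors in the sense of \cite{Ek}, away from the vertices. The Bertini argument below follows \cite[Section 2]{L2}.

\begin{Theorem}\label{nonlift}
In characteristic $2$ and for every $\chi\geq20$, there is a minimal surface of general type $X$ with $K_X^2=3\chi-2$ such that neither $X$ nor $\Xcan$ deforms over any local Artin ring in which $2\neq0$.
\end{Theorem}

\begin{proof}
Put $\lambda=\chi+1$, $s=\lambda+3$ and $r=\lceil\lambda/2\rceil\geq11$. Let $\pi:C\to B=\PP^1$ be a smooth hyperelliptic curve of genus $r$, and $L$ a general line bundle of degree $\lambda+r+1$ on $C$. Then $\cE=\pi_*L$ is $\OO(r)\oplus\OO(\lambda-r)$. Let $q\cong\OO(\lambda-r-1)$ be the kernel of $\Sym^2\cE\to\pi_*L^2$. Let $\tau$ be a reduced divisor of degree $s$ over which $\pi$ is \'etale. Then $Q=\Proj\cA$ is smooth outside the vertices. The element $y$ spans a subbundle $\OO(\lambda+s-r-1)$ of $\cA_2$, and $(\cA/y)_j=\pi_*L^j$ for $j\geq1$.

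So $U$ is an extension of the direct image of a general line bundle of degree $3r-\lambda-3<r$ by $\cE(-r-1)$. Hence $h^0(U)=0$ and $h^1(U)=2$. Likewise, $V(-3)$ is filtered by $\OO(2\lambda-3r-3)$ and by direct images of general line bundles of degrees
$$2(2\lambda-3r-3)+2j(2r-\lambda-1)\geq2r-12\geq r-1,\qquad j=1,2,3.$$
Thus $H^1(V(-3))=0$.

Choose $0\neq\xi\in H^1(U)$ and $f=0$. As $H^1(V)=0$, the compatible $g$ form a non-empty affine space under $H^0(V)$. We take $g$ general. It does not vanish at the vertices, so it defines a surface $\varphi:Y\to\PP^1$. Differentiating $ty=q$ and $z^2=g$ with respect to $t$ and $y$ shows that $Y$ is smooth above the vertices.

Since $\OO_Q(2)$ is relatively very ample and $H^1(V(-3))=0$, the space $H^0(V)$ generates $2$-jets at all other points of $Q$. The vanishing of $dg$ and of the mixed quadratic term of $g$ at a given point is thus a condition of codimension $3$, and happens nowhere for general $g$. So $Y$ has only $A_1$-singularities. The bundle $\cA_2(-4)$ is ample, because it contains $(\Sym^2\cE)(-4)$ with finite colength. Hence $K_Y$ is ample, and $Y$ is the canonical model of its minimal resolution $X$. By (\ref{inv}), $X$ has the stated invariants.

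By Lemma \ref{tools}(2) it suffices to consider a deformation of $Y$ over a local Artin ring $\Lambda$. The fibration extends to it, since $H^1(\varphi^*T_{\PP^1})=H^0(\cE^\vee(2))=0$. By cohomology and base change, the relative canonical algebra $\widetilde\cR$ is a flat deformation of $\cR$. It is again locally free over $\OO[x_0,y]$ with basis $1,x_1,z,x_1z$. Hence it is locally free with basis $1,z$ over the subalgebra $\widetilde\cA$ generated in degrees $\leq2$.

The extension $\widetilde\cA_3\subset\widetilde\cR_3$ has a class $\widetilde\xi\in H^1(\PP^1_\Lambda,\widetilde U)$ lifting $\xi$, where $\widetilde U$ is a deformation of $U$. The trace $\widetilde\cR_3\to\widetilde\cA_3$ restricts to multiplication by $2$ on $\widetilde\cA_3$, so $2\widetilde\xi=0$. But $H^1(\widetilde U)$ is a free $\Lambda$-module since $H^0(U)=0$, and $\widetilde\xi$ is part of a basis since $\xi\neq0$. Therefore $2=0$ in $\Lambda$.
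\end{proof}

\end{document}
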